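# A short proof of the Engström–Norén theorem, and Engström's conjecture for primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engström and Norén proved that, with a factor $1+\varepsilon$ more vertices than usual, a topological Tverberg partition into $q$ parts can be required to be a proper coloring of a given graph of maximum degree $\Delta$, provided $q>K_\varepsilon\Delta$. We give a proof of about one page, in which a single count replaces their removal algorithms. We also give a second short proof, based on Lagrange interpolation of the graph polynomial. It shows that for prime $q>2\Delta$ no extra vertices are needed, which is the prime case of a conjecture of Engström.

## 1. Introduction

Throughout, $G$ is a simple graph on a set $V$ of $n$ vertices, with maximum degree $\Delta$ and neighborhoods $N(v)$. We fix $d\ge1$ and a continuous map $f$ from the simplex with vertex set $V$ to $\mathbb R^d$. A *Tverberg $q$-coloring* is a proper coloring of $G$, with color classes $C_1,\dots,C_q$, such that
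$$\bigcap_{i=1}^q f(\text{simplex spanned by } C_i)\neq\emptyset .$$

**Theorem 1** (Engström–Norén [EN]). *For every $\varepsilon>0$ there is a constant $K_\varepsilon$ with the following property. If $\Delta\ge1$, $q>K_\varepsilon\Delta$ is an integer, and*
$$n\ge(1+\varepsilon)\big((d+1)(q-1)+1\big),$$
*then there is a Tverberg $q$-coloring.*

In [EN] it is also assumed that $d$ and $\Delta$ are large in terms of $\varepsilon$. We do not need these assumptions.

### Previous work

Let $q$ be a prime power and $n=(d+1)(q-1)+1$. Hell [H] found Tverberg $q$-colorings for disjoint unions of small cliques, small stars, paths and cycles. For prime $q$, Blagojević, Matschke and Ziegler [BMZ] found them for disjoint unions of cliques with at most $q-1$ vertices.

For general graphs, Engström [E] proved that $q>\Delta(\Delta+1)$ suffices. He conjectured that $q>K\Delta$ suffices for an absolute constant $K$. Recently M. Blagojević and P. V. M. Blagojević [BB] confirmed the conjecture for graphs whose blocks are chordal graphs or cycles.

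Theorem 1 is an approximate form of this conjecture, and the only proof of it we know in the literature is that of [EN]. That proof repeatedly deletes sets called *squids* from the Cartesian product $G\,\square\,K_q$. The deletions are governed by "DF-algorithms" and scheduled, color by color, by "dynamic DF-size schemes", which are analyzed asymptotically. The outcome is translated into vertex decomposability of a skeleton of the independence complex. Volovikov's Borsuk–Ulam theorem and the density of primes then finish the proof.

### What is new

Section 2 is a complete proof of Theorem 1. We use Engström's idea of inducting by deleting squids [E]. The new point is that the induction needs only one surviving vertex, and it does not matter where that vertex lies. So it is enough to count the deleted vertices (Lemma 4). This removes the algorithms, the size schemes, their asymptotic analysis and vertex decomposability.

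Section 3 is not needed for that proof. It replaces Lemma 4 by an algebraic argument, which uses no squids and no bound on the connectivity of the coloring complex. It gives the following stronger result.

**Theorem 2.** *Let $p$ be a prime and let $\Delta<q\le p$. If $n\ge(d+1)(p-1)+1$ and $\deg u+\deg v<p$ for every edge $uv$, then there is a Tverberg $q$-coloring.*

Taking $q=p$ proves Engström's conjecture for primes, with $K=2$. Theorem 2 also implies Theorem 1. In the formulation of [EN], where $\Delta$ is large in terms of $\varepsilon$, it gives $K_\varepsilon=2$ for every $\varepsilon$.

### Standard facts

Section 2 uses only the following three facts.

* **Gluing** [Bj, Lemma 10.3]. Attaching a cone to a $(k-1)$-connected complex along a $(k-2)$-connected subcomplex gives a $(k-1)$-connected complex. Here $(-1)$-connected means nonempty.
* **Dold's theorem** [D], [M, §6.2]. There is no equivariant map from a $k$-connected $\mathbb Z_p$-complex to a $k$-dimensional sphere with a free $\mathbb Z_p$-action.
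* **Primes.** By the prime number theorem, for each $\delta>0$ there is $q_0(\delta)\ge2$ such that for every integer $q\ge q_0(\delta)$ some prime $p$ satisfies
$$q-1\le p-1\le(1+\delta)(q-1).\tag{1}$$

## 2. Proof of Theorem 1

For a prime $p$, put $m=(d+1)(p-1)$ and use the elements of $\mathbb F_p$ as colors. A *partial coloring* is a map $c\colon D\to\mathbb F_p$ with $D\subseteq V$. We identify it with the set of pairs $(v,c(v))$. The proper partial colorings of $G$ form a simplicial complex $X_G$ on the vertex set $V\times\mathbb F_p$. The group $\mathbb Z_p$ acts on $X_G$ by $c\mapsto c+1$.

The first lemma is the usual test-map argument [M, §6.4].

**Lemma 3.** *Let $\Delta<q\le p$. If there is no Tverberg $q$-coloring, then there is an equivariant map from $X_G$ to a sphere $S^{m-1}$ with a free linear $\mathbb Z_p$-action.*

*Proof.* For a point of $X_G$ with barycentric coordinates $t_{v,i}$, put
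$$s_i=\sum_v t_{v,i},\qquad z_i=\frac1{s_i}\sum_v t_{v,i}\,v,\qquad \Phi_i=s_i\cdot\big(1,f(z_i)\big)\in\mathbb R^{d+1},$$
where $\Phi_i=0$ if $s_i=0$. The $\Phi_i$ are continuous because $f$ is bounded, and $\mathbb Z_p$ permutes them cyclically.

Suppose all $\Phi_i$ agree at some point. Then all $s_i$ equal $1/p$ and all $f(z_i)$ coincide. So there are $p$ disjoint independent sets spanning simplices whose images have a common point. Keep $q$ of these sets. As $q>\Delta$, they extend greedily to a proper $q$-coloring of $G$. This is a Tverberg $q$-coloring, contrary to assumption.

Hence we may subtract from each $\Phi_i$ the mean of all of them, and normalize. This gives an equivariant map to the unit sphere of the $m$-dimensional space
$$\Big\{(y_i)\in(\mathbb R^{d+1})^p:\ \sum_i y_i=0\Big\}.$$
The action on this sphere is free because $p$ is prime. ∎

For $U\subseteq V\times\mathbb F_p$, let $X_G[U]$ be the subcomplex of $X_G$ induced on $U$.

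**Lemma 4.** *If $k\ge0$ is an integer and $|U|>k(p+2\Delta)$, then $X_G[U]$ is $(k-1)$-connected.*

*Proof.* We use induction on $k$. For $k=0$ the claim is that $X_G[U]$ is nonempty, which is clear. Let $k\ge1$.

Say that two distinct pairs *clash* if they give two colors to one vertex, or one color to two adjacent vertices. The faces of $X_G$ are exactly the sets without a clash.

Fix $(v,i)\in U$ and delete from $U$ all pairs that clash with it. The remaining set induces a cone with apex $(v,i)$, which is contractible. Now put the deleted pairs back one at a time: **first those of the form $(v,j)$, then those of the form $(u,i)$ with $u\in N(v)$.**

Putting back a pair $y$ attaches a cone along $X_G[U']$, where $U'$ consists of the pairs already present that do not clash with $y$. Every element of $U\setminus U'$ is either $y$, or clashes with $y$, or is put back after $y$. By our choice of order,
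$$U\setminus U'\ \subseteq\
\begin{cases}
(\{v\}\times\mathbb F_p)\ \cup\ \big(N(v)\times\{i,j\}\big)&\text{if } y=(v,j),\\[2pt]
(\{u\}\times\mathbb F_p)\ \cup\ \big((N(u)\cup N(v))\times\{i\}\big)&\text{if } y=(u,i).
\end{cases}$$
Both sets have at most $p+2\Delta$ elements. So $|U'|>(k-1)(p+2\Delta)$, and $X_G[U']$ is $(k-2)$-connected by induction. By the gluing fact, the complex remains $(k-1)$-connected at every step. ∎

**Proof of Theorem 1.** Define $\delta>0$ by $(1+\delta)^2=1+\varepsilon$, and put
$$K_\varepsilon=\max\{2/\delta,\ q_0(\delta)\}.$$
If $\Delta\ge1$ and $q>K_\varepsilon\Delta$, there is a prime $p$ satisfying (1). We have $\Delta<q\le p$ and $2\Delta<\delta p$. Therefore
$$m(p+2\Delta)\ \le\ (1+\delta)^2(d+1)(q-1)\,p\ <\ np .$$
Lemma 4 with $U=V\times\mathbb F_p$ shows that $X_G$ is $(m-1)$-connected. By Dold's theorem there is no equivariant map $X_G\to S^{m-1}$. By Lemma 3 there is a Tverberg $q$-coloring. ∎

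*Remark.* The two sets displayed in the proof of Lemma 4 are Engström's squids. The quantity $p+2\Delta$ also bounds the largest Laplacian eigenvalue of $G\,\square\,K_p$. So the analogue of Lemma 4 for rational homology follows from the eigenvalue bound of Aharoni, Berger and Meshulam [ABM]. Rational homology is not enough for Dold's theorem, however.

## 3. A second proof, with no extra vertices for primes

Assume the hypotheses of Theorem 2, and fix a linear order on $V$. Let $X\supseteq X_G$ be the complex of *all* partial colorings. It is the join of $n$ sets of $p$ points, so it is $(n-1)$-dimensional and $(n-2)$-connected. We will write down an equivariant chain map from $X$ to $X_G$, after which the usual proof of Dold's theorem applies.

As in the work of Alon and Tarsi [AT], we detect proper colorings with the graph polynomial
$$P=P_G=\prod_{uv\in E(G),\ u<v}(x_u-x_v)\ \in\ \mathbb F_p[x_v:v\in V].$$
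Let $M_G$ be the space of polynomials having degree at most $\deg v$ in each variable $x_v$. Let $\tau$ be the substitution that adds $1$ to every variable. Then $P\in M_G$, $\tau P=P$ and $\tau M_G=M_G$.

**Lemma 5.** *There is a linear map $\lambda=\lambda_G\colon M_G\to\mathbb F_p$ with $\lambda(P)=1$ and $\lambda\circ\tau=\lambda$.*

*Proof.* We use induction on the number of edges. (The inductive step is the first step of the classical Clebsch–Gordan decomposition.) If there are no edges, then $M_G=\mathbb F_p$ and $P=1$, and we take the identity.

Otherwise choose an edge $e=uv$ with $u<v$. Write $x=x_u$, $y=x_v$, $r=\deg u$, $s=\deg v$, and expand
$$(x+t)^r(y+t)^s=\sum_{j=0}^{r+s}w_j(x,y)\,t^{\,r+s-j}.$$
Let $W\subseteq M_G$ consist of the sums $\sum_j h_jw_j$ in which the $h_j\in M_G$ involve neither $x$ nor $y$. Adding $1$ to both $x$ and $y$ in the expansion has the same effect as adding $1$ to $t$. So each $\tau w_j$ is a linear combination of $w_0,\dots,w_{r+s}$, and hence $\tau W\subseteq W$.

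Setting $y=x$ turns $w_j$ into $\binom{r+s}{j}x^j$. This binomial coefficient is nonzero in $\mathbb F_p$, because $r+s<p$. Setting $y=x$ in any $Q\in M_G$ gives a polynomial of degree at most $r+s$ in $x$. So there is exactly one $w\in W$ for which $Q-w$ is divisible by $x-y$. In other words,
$$M_G=(x-y)\,M_{G-e}\ \oplus\ W .$$
Define $\lambda_G\big((x-y)Q'+w\big)=\lambda_{G-e}(Q')$. This map is $\tau$-invariant, since $\tau$ fixes $x-y$ and preserves $W$. It sends $P_G=(x-y)P_{G-e}$ to $1$. ∎

Let $C(\cdot)$ denote the augmented simplicial chain complex over $\mathbb F_p$, with the empty coloring $\emptyset$ in degree $-1$. We orient faces by the order of $V$, so the action of $\mathbb Z_p$ preserves orientations.

**Lemma 6.** *There is an equivariant chain map $R\colon C(X)\to C(X_G)$ with $R(\emptyset)=\emptyset$.*

*Proof.* For a partial coloring $c$ with domain $D$, consider the grid
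$$B(c)=\prod_{v\in D}A_v,\qquad A_v=\{c(v),\,c(v)+1,\,\dots,\,c(v)+\deg v\}\subseteq\mathbb F_p .$$
Here $|A_v|=\deg v+1$, since $\deg v<p$. Each $b\in B(c)$ is itself a partial coloring with domain $D$. Its Lagrange basis polynomial is
$$L_{c,b}=\prod_{v\in D}\ \prod_{a\in A_v\setminus\{b(v)\}}\frac{x_v-a}{b(v)-a}.$$
Let $P_b$ be obtained from $P$ by substituting $x_v=b(v)$ for all $v\in D$. Then $L_{c,b}P_b\in M_G$, and we define
$$R(c)=\sum_{b\in B(c)}\lambda(L_{c,b}P_b)\cdot b .$$

If $b$ is not proper, then $P_b=0$. So $R(c)\in C(X_G)$. Also $R(\emptyset)=\lambda(P)\cdot\emptyset=\emptyset$. Equivariance follows from $\lambda\circ\tau=\lambda$ and
$$\tau(L_{c+1,b+1}P_{b+1})=L_{c,b}P_b .$$

Finally, let $v\in D$, let $c'$ be the restriction of $c$ to $D\setminus\{v\}$, and let $b'\in B(c')$. The polynomial $P_{b'}$ has degree at most $\deg v$ in $x_v$. Lagrange interpolation in $x_v$ at the points of $A_v$ therefore gives
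$$\sum_{b\in B(c),\ b\supset b'}L_{c,b}P_b=L_{c',b'}P_{b'} .$$
Applying $\lambda$, we see that uncoloring $v$ in every term of $R(c)$ gives $R(c')$. The boundary operator is a signed sum of these uncoloring operations, with signs that depend only on $D$ and $v$. Hence $\partial R=R\partial$. ∎

**Proof of Theorem 2.** Suppose there is no Tverberg $q$-coloring. Lemma 3 gives an equivariant map $X_G\to S^{m-1}$, and $m-1\le n-2$.

Let $Y$ be the $(n-2)$-skeleton of $X$. It is $(n-3)$-connected and the action on the sphere is free, so there is an equivariant map $S^{m-1}\to Y$ [M, §6.2]. Let $h\colon X_G\to Y$ be the composite. The action on $X_G$ is free, so by cellular approximation, applied one orbit of cells at a time, we may take $h$ to be cellular as well as equivariant. Consider the equivariant chain map
$$T\colon\ C(X)\xrightarrow{\ R\ }C(X_G)\xrightarrow{\ h_\#\ }C(Y)\subseteq C(X).$$

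The map $T$ vanishes in degree $n-1$, which is the only degree in which $X$ has reduced homology. By the Hopf trace formula,
$$\sum_{k\ge-1}(-1)^k\operatorname{tr}\big(T\mid C_k(X)\big)=0\quad\text{in }\mathbb F_p .$$
For $k\ge0$, the $k$-faces of $X$ fall into orbits of size $p$, and the diagonal entries of $T$ are constant on each orbit. So these traces are $0$. For $k=-1$ the trace is $1$, since $T(\emptyset)=\emptyset$. This is a contradiction. ∎

**Second proof of Theorem 1.** Suppose $q>2\Delta$ and $q\ge q_0(\varepsilon)$. Choose a prime $p$ satisfying (1) with $\delta=\varepsilon$. Then $n>(d+1)(p-1)$ and $2\Delta<q\le p$, so Theorem 2 applies. Thus $K_\varepsilon=q_0(\varepsilon)$ works for all $\Delta\ge1$, and $K_\varepsilon=2$ works once $\Delta\ge q_0(\varepsilon)/2$. ∎

Lemma 5 needs the characteristic to exceed the degree sums. So this argument does not settle Engström's exact conjecture for prime powers that are not prime.
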